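# Optimal Convergence and Honest Uncertainty Quantification for Bayesian Monte Carlo Integration of Deterministic Functions

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bayesian Monte Carlo estimates an integral by conditioning a Gaussian process on exact evaluations of the integrand at $N$ independent random points. Its known error bounds exceed the lower bound for randomised algorithms by a factor $N^{1/2}$. The same factor appears in the known bounds on the overconfidence of maximum likelihood credible intervals. This article removes it from both. We consider Matérn and other elliptic kernels of order $\alpha$ on a closed manifold of dimension $d\ge2$. The unmodified estimator has root mean square error $O(N^{-\beta/d-1/2})$ for every integrand of smoothness $0<\beta\le2\alpha-d/2$, which is optimal among all randomised algorithms. For integrands of exact smoothness $\beta<\alpha$ the credible intervals are asymptotically honest and have width of the same order. The upper bounds hold even if length-scales are selected from a compact set by an arbitrary data-dependent rule. Corresponding results are proved for compactly supported integrands on Euclidean domains.

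## 1 Introduction

This article concerns the computation of
$$I(f)=\int_\Omega f(x)w(x)\,\mathrm dx$$
from exact values of a deterministic function $f$ at $N$ points. *Bayesian cubature* (Larkin, 1972; O'Hagan, 1991) models $f$ as a Gaussian process (GP) and reports the conditional distribution of $I(f)$. When the points are sampled independently the method is called *Bayesian Monte Carlo* (Rasmussen and Ghahramani, 2003). A user needs to know how accurate the conditional mean is and whether the conditional standard deviation measures its error.

The available answers to both questions leave a gap of $N^{1/2}$. For integrands in a Sobolev space of order $\alpha$, Briol et al. (2019) proved a rate close to $N^{-\alpha/d}$ and pointed out that the lower bound for randomised algorithms is $N^{-\alpha/d-1/2}$. Karvonen et al. (2020) estimated the kernel scale by maximum likelihood and proved that the error exceeds the fitted standard deviation by at most $N^{1/2}$, up to logarithms. They left open whether the two are of the same order on any meaningful class of functions, and what happens when other kernel parameters are estimated.

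We show that independent sampling closes both gaps. Bayesian Monte Carlo attains the optimal randomised rate without knowledge of the smoothness of $f$, and its fitted standard deviation has the order of its error for functions of exact smoothness outside the reproducing kernel Hilbert space. For deterministic points, in contrast, the factor $N^{1/2}$ cannot be improved.

Section 2 reviews the method and earlier work. Section 3 contains the error estimate and Section 4 the results on credible sets. Limitations are discussed in Section 5. The longer proofs are in the appendices.

## 2 Background

### 2.1 Bayesian Cubature

Let $K$ be a positive-definite kernel with reproducing kernel Hilbert space (RKHS) $\mathcal H_K$, and let $X=\{x_1,\dots,x_N\}\subset\Omega$. Under the model $\mathrm{GP}(0,\sigma^2K)$ the conditional mean $s_{f,X}$ is the function of least $\mathcal H_K$-norm that agrees with $f$ on $X$. The integral is conditionally Gaussian with mean $Q_X(f)$ and variance $\sigma^2V_X$, where
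$$Q_X(f)=I(s_{f,X})=\sum_{i=1}^N\omega_if(x_i),\qquad V_X^{1/2}=\sup_{\|g\|_{\mathcal H_K}\le1}|I(g)-Q_X(g)|.$$
Each weight $\omega_i$ depends on all the points.

### 2.2 Credible Sets and Maximum Likelihood

The maximum likelihood estimate of $\sigma$ is
$$\sigma_{\mathrm{ML}}(f,X)=N^{-1/2}\|s_{f,X}\|_{\mathcal H_K}.\tag{2.1}$$
Credible intervals have the form $Q_X(f)\pm tR_{\mathrm{BC}}(f,X)$ with $R_{\mathrm{BC}}=\sigma_{\mathrm{ML}}V_X^{1/2}$. Their coverage is governed by the *standard score*
$$Z(f,X)=\frac{|I(f)-Q_X(f)|}{R_{\mathrm{BC}}(f,X)},$$
where $0/0=1$ and $y/0=\infty$ for $y>0$. In the terminology of Karvonen et al. (2020), the model is asymptotically *overconfident* if $Z\to\infty$, *underconfident* if $Z\to0$, and *honest* if it is neither. Here the limits are in probability. The function is always fixed, and $\mathbb P$ and $\mathbb E$ refer only to the points.

### 2.3 Prior Work

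*Convergence rates.* Ehler et al. (2019) and Sorokin et al. (2026) obtain the rate $N^{-\alpha/d}$, up to a logarithm, for independent points on manifolds. Krieg and Sonnleitner (2024) showed that independent points need not incur a logarithmic loss, and Mahsereci and Karvonen (2026, Theorem 5.7) give $\mathbb E|I(f)-Q_X(f)|\lesssim N^{-\alpha/d}$ on the cube. Kanagawa et al. (2020) treat integrands of smoothness $d/2<\beta<\alpha$ at well-separated points. These results rest on the worst-case error for given points, which cannot decay faster than $N^{-\beta/d}$ for smoothness $\beta$. Bandoni et al. (2026) study the choice of the sampling distribution.

The optimal randomised rate $N^{-\beta/d-1/2}$ is due to Bakhvalov (1959). Known ways to gain the extra factor include stratification (Haber, 1969), a control variate fitted on a separate sample (e.g., Oates et al., 2017), leave-one-out nearest neighbours (Leluc et al., 2025), oversampled least squares (Migliorati and Nobile, 2022), and randomised lattices (Krieg and Novak, 2017; Ullrich, 2017). None of these estimators is the conditional mean $Q_X(f)$, which interpolates all the data and is biased.

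*Credible sets.* Wang (2021) and Naslidnyk et al. (2025) study the calibration of GP interpolation, the latter for the Brownian motion kernel. Karvonen and Bachoc (2025) show that scale estimation gives errors and variances of the same order in expectation when $f$ is itself a Gaussian process. Zhu and Li (2026) prove coverage for a finite-feature cubature method with respect to observation noise. Theorem 4.2 below is a noiseless counterpart, for integrals, of the result of Szabó et al. (2015) that empirical Bayes credible balls in the white noise model cover self-similar truths after inflation by a constant.

### 2.4 Contributions

The main results are the optimal rate (Theorem 3.3) and asymptotic honesty (Theorem 4.2).

The proofs use a symmetry. The law of $X$ is invariant under every diffeomorphism that preserves the sampling measure. Deforming the points is equivalent to deforming both the kernel and the integrand, and we show that the error functional depends smoothly on the kernel, uniformly in $N$. The mean square error can therefore be bounded by averaging over deformations of the integrand alone. This averaging gains $d/2$ derivatives, which is the factor $N^{-1/2}$, and it controls bias and variance together.

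Several ingredients have precedents. Averaging over shifts and linear maps with Plancherel's identity is used for lattices by Kendall (1948), Krieg and Novak (2017) and Ullrich (2017). Measuring the holes of a random point set locally follows Krieg and Sonnleitner (2024). Our energy estimate combines a Caccioppoli argument, of the kind used for kernels by Hangelbroek et al. (2010), with the random minimal radius of stochastic homogenisation (Armstrong and Smart, 2016). The lower bound on $\sigma_{\mathrm{ML}}$ adapts an argument of van der Vaart and van Zanten (2011) and Karvonen et al. (2020).

### 2.5 Notation

The ambient space $M$ is $\mathbb R^d$ or a closed manifold. Its closed balls are $B(z,r)$, and $\langle\cdot,\cdot\rangle$ is the $L^2$ or distributional pairing. The norm of $W_2^s(M)$ is $\|v\|_s=\|(1-\Delta)^{s/2}v\|_{L^2}$. Positive constants $c$ and $C$, and those implicit in $\lesssim$ and $\asymp$, may change between occurrences. They do not depend on $N$, $X$ or $f$.

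## 3 Error Estimates for Independent Points

### 3.1 Domains, Kernels and Function Spaces

The following two assumptions are in force throughout.

**Assumption 3.1.** The dimension is $d\ge2$, and one of the following holds.

- (I) $M$ is a closed connected smooth Riemannian manifold and $D=\Omega=M$.
- (II) $M=\mathbb R^d$, the set $\Omega$ is a bounded Lipschitz domain, and $D\subset\Omega$ is compact with non-empty interior.

The points $x_1,\dots,x_N$ are independent with density $p$ on $\Omega$. The functions $p$ and $w$ are smooth and positive on a neighbourhood of $\overline\Omega$.

Let $\Psi^{2\alpha}$ be the pseudodifferential operators of order $2\alpha$ and type $(1,0)$. Their symbols satisfy $|\partial_x^m\partial_\xi^na(x,\xi)|\le C_{m,n}(1+|\xi|)^{2\alpha-|n|}$, uniformly on $\mathbb R^d$ or in local coordinates on a manifold.

**Assumption 3.2.** Let $\alpha>d/2$, and let $T$ be a compact cube or a single point. For $\tau\in T$ the kernel $K_\tau$ is the integral kernel of $L_\tau^{-1}$. Here $L_\tau\in\Psi^{2\alpha}$ is real and symmetric, depends smoothly on $\tau$, and satisfies $\langle L_\tau v,v\rangle\ge c\|v\|_\alpha^2$.

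The RKHS is then $W_2^\alpha(M)$ with squared norm $\langle L_\tau v,v\rangle$. The Matérn kernel of smoothness $\nu$ and length-scales $\tau=(\ell_1,\dots,\ell_d)$ is the case in which $\alpha=\nu+d/2$ and the symbol is proportional to $(2\nu+\sum_i\ell_i^2\xi_i^2)^\alpha$. On a manifold one may take $L_\tau=(\tau^2-\Delta)^\alpha$ with $\tau>0$ (Seeley, 1967). We suppress the dependence of $Q_X$, $V_X$, $\sigma_{\mathrm{ML}}$, $R_{\mathrm{BC}}$ and $Z$ on $\tau$. Define
$$\alpha_*=\begin{cases}2\alpha&\text{in case (I), and in case (II) if the }L_\tau\text{ are differential operators},\\ \alpha&\text{otherwise.}\end{cases}$$
For a Euclidean Matérn kernel, $\alpha_*=2\alpha$ when $\alpha$ is an integer.

Let $\Pi_\Lambda$ be the spectral projection of $\sqrt{-\Delta}$ onto $[0,\Lambda]$, and set
$$E_f(\Lambda)=\|f-\Pi_\Lambda f\|_0,\qquad\|f\|_{B^\beta}=\|f\|_0+\sup_{\Lambda\ge1}\Lambda^\beta E_f(\Lambda).$$
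This is the norm of the Besov space $B^\beta_{2,\infty}\supset W_2^\beta$. As a real interpolation space between Sobolev spaces, it is stable under smooth cut-offs and changes of coordinates. We write $B_D^\beta$ for its elements supported in $D$. They need not be continuous, but their values at the random points are well defined almost surely.

### 3.2 The Optimal Rate

The following theorem is proved in Appendix A.

**Theorem 3.3 (Optimal rate of Bayesian Monte Carlo).** *Let $0<\beta\le\alpha_*-d/2$. For all $f\in B_D^\beta$ and $N\ge1$,*
$$\Big(\mathbb E\sup_{\tau\in T}|I(f)-Q_X(f)|^2\Big)^{1/2}\le CN^{-\beta/d-1/2}\|f\|_{B^\beta}.$$

Because the supremum is inside the expectation, $\tau$ may be chosen by maximum likelihood, cross-validation or any other rule. The order $\alpha$ may likewise be chosen from a finite set of values for which the hypothesis holds.

For $\beta=\alpha-d/2$, the regularity of samples from the GP, the rate is $N^{-\alpha/d}$, which is the order of $V_X^{1/2}$. Much rougher functions are also covered. For example, the indicator of a ball has $\beta=1/2$. On a manifold it is therefore integrated at the rate $N^{-1/2-1/(2d)}$, however large $\alpha$ is.

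### 3.3 Sharpness

No randomised algorithm has a better rate (Bakhvalov, 1959; Novak, 1988). To recall why, take $2N$ disjoint bumps in $D$ of width $\asymp N^{-1/d}$ and height $N^{-\beta/d}$. Their sum with independent random signs has bounded $W_2^\beta$-norm. Any $N$ evaluations leave $N$ signs unknown, and these contribute a variance $\gtrsim N^{-2\beta/d-1}$ to the integral.

Taking $\beta=\alpha$ and summing the bumps that miss $X$ gives the standard bound
$$V_X\ge cN^{-2\alpha/d}\quad\text{for all }X\text{ and }\tau.\tag{3.1}$$
In case (I) the smooth function $L_\tau^{-1}w$ has integration error exactly $V_X$. The range $\beta\le2\alpha-d/2$ therefore cannot be extended.

**Remark 3.4 (Jumps in the weight).** Some smoothness of $w$ is necessary. Take the flat torus, uniform $p$, a stationary kernel, and $w=1+\mathbf 1_B$ for a small ball $B$. The map $f\mapsto\mathbb Es_{f,X}$ commutes with translations and is an average of rank-$N$ orthogonal projections in $\mathcal H_K$. It is thus a Fourier multiplier with $0\le m_k\le1$ and $\sum_km_k=N$, and the bias is $\sum_k(1-m_k)\hat f(k)\overline{\hat w(k)}$.

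At most $2N$ of the $m_k$ exceed $1/2$. Moreover, $|\hat w(k)|^2\lesssim|k|^{-d-1}$ and $\sum_{\Lambda<|k|\le C\Lambda}|\hat w(k)|^2\gtrsim\Lambda^{-1}$. If $\Lambda$ is a large multiple of $N^{1/d}$, it follows that some $f$ with $\|f\|_\beta=1$ has bias $\gtrsim N^{-\beta/d-1/(2d)}$. A boundary creates a similar jump, which motivates the support condition in case (II).

**Remark 3.5 (The cube).** On $[0,1]^d$ with $w=1$, the usual periodising substitution removes the support condition. Let $P$ be the bijection of $[0,1]$ with $P'(t)\propto t^n(1-t)^n$, where $n>\beta$ is an integer. The map $f\mapsto P'\cdot f\circ P$ preserves the integral and is bounded on $L^2$ and from $W_2^n$ to periodic $W_2^n$. Applying it in each coordinate and interpolating gives an integrand in $B^\beta$ on the torus, to which case (I) applies.

## 4 Maximum Likelihood Estimation and Credible Sets

### 4.1 Maximum Likelihood Estimation

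For $a>0$ define the functions of *exact smoothness* $\beta$ by
$$S_a^\beta=\big\{f\in B_D^\beta\setminus\{0\}:E_f(\Lambda)\ge a\|f\|_{B^\beta}\Lambda^{-\beta}\text{ for all }\Lambda\ge1\big\}.$$
Karvonen et al. (2020) consider functions supported inside $\Omega$ with $|\hat f(\xi)|^2\asymp|\xi|^{-2\beta-d}$ for large $\xi$. Each of these belongs to $S_a^\beta$ for some $a$ and $D$. Our condition is weaker because it only constrains integrals of $|\hat f|^2$. In this section constants may depend on $a$.

**Proposition 4.1 (Order of the MLE).** *Let $0<\beta<\alpha$ and let $f\in B_D^\beta$ satisfy $\|f\|_{B^\beta}=1$. Then*
$$\Big(\mathbb E\sup_\tau\sigma_{\mathrm{ML}}^2\Big)^{1/2}\le CN^{(\alpha-\beta)/d-1/2}.$$
*If also $f\in S_a^\beta$, then for $1\le y\le cN^{\beta/d}$,*
$$\mathbb P\Big[\inf_\tau\sigma_{\mathrm{ML}}<cy^{1-\alpha/\beta}N^{(\alpha-\beta)/d-1/2}\Big]\le C/y.$$

The error of each function of exact smoothness also has a lower bound.

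**Proposition 4.2' (Lower bound on the error).** *Let $0<\beta<\alpha$ and $\beta\le\alpha_*-d/2$, and fix $\tau$. There is $N_0$ such that for all $f\in S_a^\beta$ and $N\ge N_0$,*
$$\mathbb P\big[|I(f)-Q_X(f)|\ge cN^{-\beta/d-1/2}\|f\|_{B^\beta}\big]\ge c.$$

Both propositions are proved in Appendix B.

### 4.2 Credible Sets

**Theorem 4.2 (Asymptotic honesty).** *Let $0<\beta<\alpha$ and $\beta\le\alpha_*-d/2$. The following hold for every $f\in S_a^\beta$.*

1. *Coverage: for all $N\ge1$ and $t\ge1$,*
$$\mathbb P\Big[\sup_\tau Z(f,X)>t\Big]\le C\big(t^{-\beta/\alpha}+N^{-\beta/d}\big).$$
2. *Width: $\mathbb E\sup_\tau R_{\mathrm{BC}}(f,X)\le CN^{-\beta/d-1/2}\|f\|_{B^\beta}$.*
3. *No underconfidence: for fixed $\tau$ and $N\ge N_0$, $\ \mathbb P[Z(f,X)\ge c]\ge c$.*

*Proof.* By homogeneity assume $\|f\|_{B^\beta}=1$. Let $1\le y\le cN^{\beta/d}$. By Theorem 3.3, Proposition 4.1 and (3.1), outside an event of probability $C/y$ we have, for all $\tau$,
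$$|I(f)-Q_X(f)|\le yN^{-\beta/d-1/2},\qquad R_{\mathrm{BC}}\ge cy^{1-\alpha/\beta}N^{-\beta/d-1/2}.$$
Then $Z\le C_1y^{\alpha/\beta}$. The choice $y=\min\{(t/C_1)^{\beta/\alpha},cN^{\beta/d}\}$ proves the first claim, which is trivial if this number is below one.

Lemma A.2 gives $\mathbb E\sup_\tau V_X\le CN^{-2\alpha/d}$. The second claim follows from Proposition 4.1 and the Cauchy–Schwarz inequality.

By the second claim and Markov's inequality, the event $R_{\mathrm{BC}}>C_2N^{-\beta/d-1/2}$ has at most half the probability in Proposition 4.2' if $C_2$ is large. This proves the third claim. ∎

Any prescribed coverage below one is thus attained for large $N$, uniformly over $S_a^\beta$, with a multiplier $t$ that does not depend on $N$. A multiplier that diverges arbitrarily slowly gives coverage tending to one for all admissible $\beta$ and $a$. For comparison, the bound of Karvonen et al. (2020) for quasi-uniform points requires $t\asymp N^{1/2}(\log N)^{\alpha/(2\beta)}$.

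Inside the RKHS, neither exact smoothness nor inflation is needed.

**Theorem 4.3 (Coverage in the RKHS).** *Suppose that $\alpha_*=2\alpha$. If $f\in W_2^\alpha(M)$ is non-zero and supported in $D$, then $\sup_\tau Z(f,X)\to0$ in probability. In particular, every credible interval of fixed level has coverage tending to one.*

*Proof.* Enlarge $D$ slightly in case (II), and choose a smooth $g$ supported in $D$ with $\|f-g\|_\alpha\le\varepsilon$. Apply Theorem 3.3 to $f-g$ with $\beta=\alpha$ and to $g$ with $\beta=2\alpha-d/2>\alpha$. Since $\varepsilon$ is arbitrary, the root mean square error for $f$ is $o(N^{-\alpha/d-1/2})$.

On the other hand, $\|s_{f,X}\|_{\mathcal H_K}\ge c\max_i|f(x_i)|$, and the maximum tends to $\|f\|_{L^\infty}>0$ in probability. By (2.1) and (3.1), $\inf_\tau R_{\mathrm{BC}}\ge cN^{-\alpha/d-1/2}\max_i|f(x_i)|$. ∎

No deterministic choice of points has this property.

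**Proposition 4.4 (Deterministic points).** *In case (I), fix $\tau$, any sets $X_N$ of $N$ points, and any positive $\varepsilon_N\to0$. For a residual set of $f\in\mathcal H_K$,*
$$\limsup_{N\to\infty}\frac{Z(f,X_N)}{\varepsilon_NN^{1/2}}=\infty.$$

*Proof.* The functionals $J_N=(I-Q_{X_N})/(\varepsilon_NV_{X_N}^{1/2})$ have norms $1/\varepsilon_N\to\infty$. By the Banach–Steinhaus theorem, $J_N(f)$ is unbounded for a residual set of $f$. Since $\|s_{f,X_N}\|_{\mathcal H_K}\le\|f\|_{\mathcal H_K}$, the displayed ratio is at least $|J_N(f)|/\|f\|_{\mathcal H_K}$. ∎

## 5 Conclusion

Under Assumptions 3.1 and 3.2, Bayesian cubature at independent points is a rate-optimal randomised algorithm over a whole range of smoothness classes. Maximum likelihood gives it error bars of the correct order for functions of exact smoothness outside the RKHS.

The results have four main limitations. The multiplier in Theorem 4.2 need not be the Gaussian quantile. The kernel parameters must stay in a compact set. The argument does not apply when $d=1$, where there are too few measure-preserving diffeomorphisms. Finally, integrands that reach the boundary of a domain are covered only after periodisation. Remark 3.4 suggests that their worst-case rate is otherwise $N^{-\beta/d-1/(2d)}$, but we have not proved this.

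## Appendix A. Proofs for Section 3

We use three standard facts about $A\in\Psi^{2\alpha}$, each uniform over bounded subsets of the class (Hörmander, 1985, Section 18.1; Stein, 1993, Chapter VI).

- $A$ maps $W_2^s$ boundedly to $W_2^{s-2\alpha}$.
- Off the diagonal, the kernel of $A$ is bounded by $C\operatorname{dist}(x,y)^{-d-2\alpha}$.
- The class is preserved by compactly supported diffeomorphisms and by commutators with smooth compactly supported vector fields.

Let $D'\subset\Omega$ be a compact neighbourhood of $D$, with $D'=M$ in case (I). Fix a small $r_0\le1$ such that, for $z\in D'$, the ball $B(z,4r_0)$ lies in $\Omega$ and in a normal coordinate neighbourhood. Put
$$h=c_0N^{-1/d},\qquad H_X=\{v\in W_2^\alpha(M):v|_X=0\},$$
where the constant $c_0\le r_0$ is specified below.

### A.1 Measure-Preserving Deformations

Let $U_r=\{y\in\mathbb R^d:|y|<r\}$. By a *chart* we mean coordinates that identify a subset of the interior of $D'$ with a neighbourhood of $\overline{U_4}$ and in which $p\,\mathrm dx$ is a constant multiple of Lebesgue measure. Every interior point of $D'$ is the centre of arbitrarily small charts: start from any coordinates, replace the first by the integral of the density in that direction, and rescale.

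Only finitely many charts will be used. We take $c_0$ so small that $D$ and the set $U_3$ of each chart lie in $D_h=\{x:B(x,h)\subset D'\}$.

Fix a chart. Let $\mathsf v$ be a constant field $b$, or a linear field $y\mapsto\Sigma y$ with $\operatorname{tr}\Sigma=0$, and let $k\in\{0,1\}$ be its degree. Then
$$(d+k-1)\mathsf v_i=\sum_j\partial_j(y_j\mathsf v_i-y_i\mathsf v_j).$$
Multiply the antisymmetric potential by a cut-off that equals one on $U_3$ and is supported in $U_4$. This gives a compactly supported divergence-free field that equals $\mathsf v$ on $U_3$.

For $\theta=(\Sigma,b)$, let $\phi_\theta$ be the time-one flow of the cut-off linear field followed by that of the cut-off constant field. It is a diffeomorphism of $M$ that preserves $p\,\mathrm dx$. Hence
$$\phi_\theta(X)\text{ has the same law as }X.\tag{A.1}$$
Restrict $\theta$ to a small cube $\Theta$ centred at zero. Then $\phi_\theta$ agrees on $U_2$ with $F_\theta(y)=e^\Sigma y+b$, and $F_\theta^{-1}(U_1)\subset U_{3/2}$. Fix $\eta\in C_c^\infty(U_2)$ equal to one on $U_{3/2}$. If $g$ is supported in $U_1$, then
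$$g\circ\phi_\theta=\eta\cdot(g\circ F_\theta).\tag{A.2}$$

The error functional is the measure $\mu=w\mathbf 1_\Omega\,\mathrm dx-\sum_i\omega_i\delta_{x_i}$. The rule integrates each $K_\tau(\cdot,x_i)$ exactly, so $u=L_\tau^{-1}\mu$ lies in $H_X$. Moreover, $V_X=\langle L_\tau u,u\rangle$.

For $\lambda=(\theta,\tau)\in\Theta\times T$, form these objects for the points $\phi_\theta(X)$ and pull them back by $\phi_\theta$. This gives $u_\lambda\in H_X$ and
$$\mu_\lambda=L_\lambda u_\lambda=w_\theta\,\mathrm dx-\sum_i\omega_i(\lambda)\delta_{x_i}.\tag{A.3}$$
Here $w_\theta$ is $(w\mathbf 1_\Omega)\circ\phi_\theta$ times the Jacobian of $\phi_\theta$, and
$$\langle L_\lambda v,g\rangle=\langle L_\tau(v\circ\phi_\theta^{-1}),g\circ\phi_\theta^{-1}\rangle.$$
By construction,
$$I(f)-Q_{\phi_\theta(X)}(f)=\langle\mu_{(\theta,\tau)},f\circ\phi_\theta\rangle.\tag{A.4}$$

The operators $L_\lambda$ are uniformly coercive on $W_2^\alpha$. A $\theta$-derivative of $L_\lambda$ has the form $[L_\lambda,\mathsf v]-(\operatorname{div}\mathsf v)L_\lambda$ for a smooth compactly supported field $\mathsf v$ that depends smoothly on $\theta$. By iteration, every $\lambda$-derivative of $L_\lambda$ is bounded in $\Psi^{2\alpha}$.

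The function $u_\lambda$ is the unique solution in the fixed space $H_X$ of
$$\langle L_\lambda u_\lambda,g\rangle=\langle w_\theta,g\rangle\quad\text{for all }g\in H_X,\tag{A.5}$$
so it is smooth in $\lambda$. Below, $\partial^m$ denotes a derivative in $\lambda$. Constants may depend on $m$ but not on $\lambda$.

### A.2 Holes in the Point Set

We need a standard inequality for functions with scattered zeros. Let $B'\subset B$ be Euclidean balls of radii $cr$ and $r$. There is $\delta_0=\delta_0(c,d,\alpha)$ such that, if $v\in W_2^\alpha(B)$ has a zero within $\delta_0r$ of every point of $B'$, then
$$\sup_B|v|\le Cr^{\alpha-d/2}|v|_{W_2^\alpha(B)}.\tag{A.6}$$
Indeed, scale to $r=1$. There is a polynomial $q$ of degree less than $\alpha$ with $\sup_B|v-q|\le C|v|_{W_2^\alpha(B)}$ (Dupont and Scott, 1980). For small $\delta_0$, equivalence of norms on polynomials bounds $\sup_B|q|$ by a constant times the supremum of $|q|$ over the zeros of $v$.

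Covering $\mathbb R^d$ by balls gives the following consequence. If $v\in W_2^\alpha(\mathbb R^d)$ has a zero within $\varepsilon$ of every point, then
$$\|v\|_0\le C\varepsilon^\alpha\|v\|_\alpha,\qquad\|v\|_{L^\infty}\le C\varepsilon^{\alpha-d/2}\|v\|_\alpha.\tag{A.7}$$
In particular, this applies with $\varepsilon\asymp r$ to any function supported in a ball of radius $r$.

Let $\delta>0$ be a small constant, to be fixed in the proof of Lemma A.2. For $z\in\Omega$, let $\rho(z)$ be the least $r\in\{h,2h,4h,\dots\}$ such that
$$\sup_{y\in\Omega\cap B(z,r')}\operatorname{dist}(y,X)\le\delta r'\quad\text{for all }r'\ge r.$$
Put $R(z)=\rho(z)/h\ge1$.

**Lemma A.1.** *For every $q<\infty$ we have $\sup_{z\in\Omega}\mathbb ER(z)^q\le C$. For every $v\in H_X$,*
$$\|R^{-\alpha-1}v\|_{L^2(\Omega)}\le Ch^\alpha\|v\|_\alpha.\tag{A.8}$$

*Proof.* Let $r\in\{h,2h,\dots\}$. For each $k\ge0$, cover $\Omega\cap B(z,2^{k+1}r)$ by $C\delta^{-d}$ balls of radius $\delta2^{k-1}r$ centred in $\Omega$. If $\rho(z)>r$, then for some $k$ one of these balls misses $X$. Therefore
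$$\mathbb P[\rho(z)>r]\le C\delta^{-d}\sum_{k\ge0}\exp\big(-c(\delta2^kr/h)^d\big),$$
which proves the first claim.

Suppose that $\rho(z)=r\le r_0$. The set $\Omega\cap B(z,r)$ contains a ball of radius $cr$, so (A.6) gives $v(z)^2\le Cr^{2\alpha-d}|v|^2_{W_2^\alpha(B(z,Cr))}$. On a manifold the seminorm is taken in a fixed finite atlas. Integration in $z$ and Fubini's theorem yield
$$\int_{\{\rho=r\}}v^2\le Cr^{2\alpha}\|v\|_\alpha^2.$$
For $r>r_0$ this is trivial. Multiply by $(h/r)^{2\alpha+2}$ and sum over $r=2^kh$. ∎

### A.3 A Local Energy Estimate

**Lemma A.2.** *There is a random function $Y\ge1$ with $\mathbb E\int_{D'}Y^q\le C$ for every $q<\infty$ such that, for all $z\in D'$, $m$ and $\lambda$,*
$$\|\partial^mu_\lambda\|_\alpha\le Ch^\alpha Y(z),\qquad|\partial^mu_\lambda(z)|\le Ch^{2\alpha}Y(z).\tag{A.9}$$
*Moreover, for every $g\in W_2^\alpha$ supported in $B(z,2h)$,*
$$|\langle\partial^m\mu_\lambda,g\rangle|\le Ch^{\alpha+d/2}Y(z)\|g\|_\alpha.\tag{A.10}$$

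*Proof.* Fix $z$ and write $\rho=\rho(z)$. Let $\chi$ be smooth and non-increasing, equal to one on $[0,1]$ and to zero on $[2,\infty)$. Set $\chi_r=\chi(\operatorname{dist}(\cdot,z)/r)$ and
$$\mathcal M(v)=\|v\|_\alpha+\sup_{\rho\le r\le r_0}r^{-d/2}\|\chi_rv\|_\alpha,$$
where an empty supremum is zero. By the definition of $\rho$ and (A.7),
$$\|\chi_rv\|_0\le C(\delta r)^\alpha\|\chi_rv\|_\alpha\quad\text{for }v\in H_X,\ \rho\le r\le r_0.\tag{A.11}$$
The constants in (A.11) and in Step 1 do not depend on $\delta$.

*Step 1: two bilinear estimates.* Let $A$ lie in a bounded subset of $\Psi^{2\alpha}$. Let $v\in H_X$ and $\rho\le r\le r_0$, and let $g\in W_2^\alpha$ be supported in $B(z,2r)$. We claim that
$$|\langle Av,g\rangle|\le Cr^{d/2}\mathcal M(v)\|g\|_\alpha,\tag{A.12}$$
$$|\langle[A,\chi_r]v,g\rangle|\le Cr^{d/2}\big(\delta\mathcal M(v)+\|v\|_\alpha\big)\|g\|_\alpha.\tag{A.13}$$
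Both are immediate if $r\ge r_0/4$. Otherwise let $n\ge2$ be maximal with $2^nr\le r_0$, and split $v$ into
$$v_0=\chi_{4r}v,\qquad v_k=(\chi_{2^kr}-\chi_{2^{k-1}r})v\quad(3\le k\le n),\qquad v_\infty=(1-\chi_{2^nr})v.$$

The support of $v_k$ is at distance at least $2^{k-2}r$ from $B(z,2r)$. By (A.7) and (A.11),
$$\|v_k\|_{L^1}\le C\delta^\alpha(2^kr)^{\alpha+d}\mathcal M(v),\qquad\|g\|_{L^1}\le Cr^{\alpha+d/2}\|g\|_\alpha.$$
The kernel bound for $A$ thus gives
$$|\langle Av_k,g\rangle|\le C\delta^\alpha2^{-k\alpha}r^{d/2}\mathcal M(v)\|g\|_\alpha,$$
which is summable in $k$. The support of $v_\infty$ is at distance at least $r_0/4$ from $B(z,2r)$, so $|\langle Av_\infty,g\rangle|\le C\|v\|_0\|g\|_{L^1}$. On all these pieces $[A,\chi_r]$ acts as $-\chi_rA$ and obeys the same bounds. Since $\|v_0\|_\alpha\le Cr^{d/2}\mathcal M(v)$, we obtain (A.12). For (A.13) it remains to prove
$$|\langle[A,\chi_r]v_0,g\rangle|\le C\delta\|v_0\|_\alpha\|g\|_\alpha.\tag{A.14}$$

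We may replace $A$ by $\chi_{2r_0}A\chi_{2r_0}$ and use normal coordinates at $z$, absorbing the volume density into $A$. Let $\hat a(\kappa,\xi)$ be the Fourier transform of the symbol in its spatial variable. The left side of (A.14) is at most
$$C\iiint|\hat a(\kappa,\xi+\zeta)-\hat a(\kappa,\xi)|\,|\hat\chi_r(\zeta)|\,|\hat v_0(\xi)|\,|\hat g(\xi+\zeta+\kappa)|\,\mathrm d\xi\,\mathrm d\zeta\,\mathrm d\kappa.$$
Put $\mathsf m(\xi)=r^{-1}+|\xi|$. By the mean value theorem, for every $k$ the difference of symbols is at most $C(1+|\kappa|)^{-k}|\zeta|(1+|\xi|+|\zeta|)^{2\alpha-1}$. This is in turn at most
$$C(1+|\kappa|)^{\alpha-k}\,|\zeta|(1+r|\zeta|)^{3\alpha}\,\mathsf m(\xi)^{\alpha-1}\,\mathsf m(\xi+\zeta+\kappa)^\alpha.$$
Apply the Cauchy–Schwarz inequality in $\xi$ and use $\hat\chi_r(\zeta)=r^d\hat\chi_1(r\zeta)$. The triple integral is bounded by $Cr^{-1}\|\mathsf m^{\alpha-1}\hat v_0\|_{L^2}\|\mathsf m^\alpha\hat g\|_{L^2}$.

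By (A.7), $\|\mathsf m^\alpha\hat g\|_{L^2}\le C\|g\|_\alpha$, and likewise for $v_0$. Since $\alpha>1$, Hölder's inequality and (A.11) give
$$\|\mathsf m^{\alpha-1}\hat v_0\|_{L^2}\le\|\hat v_0\|_{L^2}^{1/\alpha}\|\mathsf m^\alpha\hat v_0\|_{L^2}^{1-1/\alpha}\le C\delta r\|v_0\|_\alpha.$$
This proves (A.14).

*Step 2: absorption.* Suppose that $v\in H_X$ and $S\ge0$ satisfy two conditions:

- $|\langle L_\lambda v,g\rangle|\le S\|g\|_\alpha$ for all $g\in H_X$;
- $|\langle L_\lambda v,g\rangle|\le Sr^{d/2}\|g\|_\alpha$ if, in addition, $g$ is supported in $B(z,2r)$ with $\rho\le r\le r_0$.

Coercivity gives $\|v\|_\alpha\le CS$ and
$$c\|\chi_rv\|_\alpha^2\le\langle L_\lambda v,\chi_r^2v\rangle+\langle[L_\lambda,\chi_r]v,\chi_rv\rangle.$$
By scaling and (A.7), $\|\chi_r^2v\|_\alpha\le C\|\chi_rv\|_\alpha$. Hence (A.13) yields $\mathcal M(v)\le CS+C\delta\mathcal M(v)$. The quantity $\mathcal M(v)$ is finite. We now fix $\delta$ so small that $C\delta\le1/2$ for each of the finitely many charts, and conclude that $\mathcal M(v)\le CS$.

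*Step 3: induction.* Define
$$Y_0(z)^2=\sup_{r>0}r^{-d}\int_{\Omega\cap B(z,r)}R^{2\alpha+2}.$$
Differentiating (A.5) gives, for $g\in H_X$,
$$\langle L_\lambda\partial^mu_\lambda,g\rangle=\langle\partial^mw_\theta,g\rangle-\sum_{k\le m,\ k\ne m}\binom mk\langle(\partial^{m-k}L_\lambda)\partial^ku_\lambda,g\rangle.$$
The function $\partial^mw_\theta$ is bounded and vanishes outside $\Omega$. By (A.8), the first term on the right is at most $Ch^\alpha\|R^{\alpha+1}\|_{L^2(\Omega\cap\operatorname{supp}g)}\|g\|_\alpha$. Together with (A.12), this shows that Step 2 applies to $\partial^mu_\lambda$ with
$$S=Ch^\alpha Y_0(z)+C\sum_{k\le m,\ k\ne m}\mathcal M(\partial^ku_\lambda).$$
By induction, $\mathcal M(\partial^mu_\lambda)\le Ch^\alpha Y_0(z)$.

Set $Y=1+R^\alpha Y_0$. Its moments are bounded by Lemma A.1 and the Hardy–Littlewood maximal theorem. For $v\in H_X$ and $g$ supported in $B(z,2h)$ we have
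$$|v(z)|\le C\rho^\alpha\mathcal M(v),\qquad|\langle Av,g\rangle|\le C\rho^{d/2}\mathcal M(v)\|g\|_\alpha.$$
These follow from (A.7) and (A.12) with $r=\rho$ if $\rho\le r_0$, and from the global norm otherwise. Applying them to the derivatives of $u_\lambda$ and using $\mu_\lambda=L_\lambda u_\lambda$ completes the proof. ∎

### A.4 Clusters in the Point Set

Define
$$n_i=\#\big(X\cap B(x_i,2h)\big),\qquad\Gamma_i=\prod_{j\ne i:\ x_j\in B(x_i,h)}\frac{(d+2)h}{\operatorname{dist}(x_i,x_j)},\qquad\Gamma(z,t)=\sum_{x_i\in B(z,t)}\Gamma_i.$$
Let $1\le q<2$. Given $x_i$, the variable $2^{n_i-1}\Gamma_i^q$ is a product of $N-1$ independent factors. Each has mean at most $1+Ch^d$, because $q<d$. For $t\le h$ we also have $\Gamma(z,t)^q\le\sum_{x_i\in B(z,t)}n_i\Gamma_i^q$. Consequently,
$$\mathbb E[n_i\Gamma_i^q\mid x_i]\le C,\qquad\mathbb E\,\Gamma(z,t)^q\le C(t/h)^d\quad(t\le h).\tag{A.15}$$

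In normal coordinates centred at $x_i$, set
$$\ell_i(x)=\chi(2|x|/h)\prod_{j\ne i:\ |x_j|\le h}\Big(1-\frac{x\cdot x_j}{|x_j|^2}\Big).$$
Then $\ell_i(x_j)=\delta_{ij}$ and $\ell_i$ is supported in $B(x_i,h)$. In the submultiplicative norm $\sum_{|n|\le k}h^{|n|}\sup_{|x|\le h}|\partial_x^n\cdot|/n!$, the $j$th linear factor has norm at most $(d+2)h/|x_j|$. Hence
$$|\nabla^k\ell_i|\le C_kh^{-k}\Gamma_i,\qquad\|\ell_i\|_\alpha\le Ch^{d/2-\alpha}\Gamma_i.\tag{A.16}$$
By (A.3), $\partial^m\omega_i(\lambda)=\langle\partial^mw_\theta,\ell_i\rangle-\langle\partial^m\mu_\lambda,\ell_i\rangle$. Therefore (A.10) gives
$$|\partial^m\omega_i(\lambda)|\le Ch^d\,\Gamma_iY(z)\quad\text{for all }z\in D'\cap B(x_i,h).\tag{A.17}$$

**Lemma A.3.** *Regard $\eta\,\partial^m\mu_\lambda$ as a measure on $\mathbb R^d$. For $d/2<s\le\alpha_*$,*
$$\mathbb E\|\eta\,\partial^m\mu_\lambda\|_{-s}^2\le Ch^{2s}.$$

*Proof.* Write $\nu=\eta\,\partial^m\mu_\lambda$. By the Leibniz rule, $\|\nu\|_{-\alpha}\le C\sum_{k\le m}\|\partial^ku_\lambda\|_\alpha$. If $\alpha_*=2\alpha$, then either $D'=M$ or the operators are local, so that also $\|\nu\|_{-2\alpha}\le C\sum_{k\le m}\|\partial^ku_\lambda\|_{L^2(D')}$. In both cases (A.9) gives $\mathbb E\|\nu\|_{-\alpha_*}^2\le Ch^{2\alpha_*}$. The frequencies $|\xi|\le1/h$ therefore contribute at most $Ch^{2s-2\alpha_*}h^{2\alpha_*}=Ch^{2s}$.

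For the other frequencies, let $\gamma$ be a smooth probability density and put $\gamma_t=t^{-d}\gamma(\cdot/t)$ for $t\le h$. Take the support of $\gamma$ so small that $|\hat\gamma|\ge1/2$ on $U_1$, that $\gamma_t*\nu$ is supported in $U_3$, and that $\eta\gamma_t(z-\cdot)$ is supported in the ball $B(z,t)$ of $M$.

This last test function has $W_2^\alpha$-norm at most $Ct^{-\alpha-d/2}$. Estimate its pairing with $\partial^m\mu_\lambda$ once by (A.17) and once by (A.10). For any $\varepsilon\in(0,1)$ we get
$$|\gamma_t*\nu(z)|\le C+C(h/t)^dY(z)\min\{\Gamma(z,t),(h/t)^\alpha\}\le C+C(h/t)^{d+\alpha\varepsilon}Y(z)\Gamma(z,t)^{1-\varepsilon}.$$
Hölder's inequality, the moments of $Y$, and (A.15) with $q=2-\varepsilon$ give
$$\mathbb E\int_{D'}Y(z)^2\Gamma(z,t)^{2-2\varepsilon}\,\mathrm dz\le C(t/h)^{d(2-2\varepsilon)/(2-\varepsilon)}\le C(t/h)^{d(1-\varepsilon)}.$$
By Plancherel's identity,
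$$\mathbb E\int_{|\xi|\le1/t}|\hat\nu(\xi)|^2\,\mathrm d\xi\le C(h/t)^{d+(2\alpha+d)\varepsilon}.$$
Taking $t=2^{-j}h$, the frequencies $|\xi|>1/h$ contribute at most $Ch^{2s}\sum_{j\ge1}2^{j(d+(2\alpha+d)\varepsilon-2s)}$. The sum is finite for small $\varepsilon$. ∎

### A.5 Averaging

**Lemma A.4.** *If $\Theta$ is small enough, then for every finite signed measure $\nu$ supported in $U_2$ and every $g\in B^\beta(\mathbb R^d)$,*
$$\int_\Theta|\langle\nu,g\circ F_\theta\rangle|^2\,\mathrm d\theta\le C\|g\|_{B^\beta}^2\|\nu\|_{-\beta-d/2}^2.$$

*Proof.* Extend the integral in $b$ to $\mathbb R^d$. By Plancherel's identity, the left side is at most
$$C\int|\hat g(\xi)|^2\int|\hat\nu(e^{\Sigma^{\mathsf T}}\xi)|^2\,\mathrm d\Sigma\,\mathrm d\xi.$$
For a unit vector $\xi$, the map $\Sigma\mapsto e^{\Sigma^{\mathsf T}}\xi$ has derivative $\Sigma\mapsto\Sigma^{\mathsf T}\xi$ at zero. Since $d\ge2$, this derivative maps the trace-free matrices onto $\mathbb R^d$. By the implicit function theorem and compactness of the sphere, the image of $\mathrm d\Sigma$ on a small cube has a density that is bounded uniformly in $\xi$ and supported in $\{1/2\le|\zeta|\le2\}$. By scaling, for every $\xi\ne0$,
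$$\int|\hat\nu(e^{\Sigma^{\mathsf T}}\xi)|^2\,\mathrm d\Sigma\le C|\xi|^{-d}\int_{|\xi|/2\le|\zeta|\le2|\xi|}|\hat\nu(\zeta)|^2\,\mathrm d\zeta.$$
The shell $2^j<|\xi|\le2^{j+1}$ thus contributes at most
$$C\|g\|_{B^\beta}^2\,2^{-j(2\beta+d)}\int_{2^{j-1}\le|\zeta|\le2^{j+2}}|\hat\nu(\zeta)|^2\,\mathrm d\zeta,$$
and the sum over $j\ge0$ has the required bound. For $|\xi|\le1$ use $\sup_{|\zeta|\le2}|\hat\nu(\zeta)|\le C\|\nu\|_{-\beta-d/2}$, which holds because $\nu$ is supported in a fixed ball. ∎

**Proof of Theorem 3.3.** By a partition of unity we may assume that $f$ is supported in the set $U_1$ of one chart. By (A.1) and (A.4),
$$\mathbb E\sup_\tau|I(f)-Q_X(f)|^2=\frac1{|\Theta|}\,\mathbb E\int_\Theta\sup_\tau|\langle\mu_{(\theta,\tau)},f\circ\phi_\theta\rangle|^2\,\mathrm d\theta.$$
We now separate the two occurrences of $\theta$. For fixed $\theta$, the function $\lambda\mapsto\langle\mu_\lambda,f\circ\phi_\theta\rangle$ is smooth on $\Theta\times T$. Let $m_0$ be the dimension of this box. The Sobolev embedding theorem on the box and (A.2) give
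$$\sup_\lambda|\langle\mu_\lambda,f\circ\phi_\theta\rangle|^2\le C\sum_{|m|\le m_0}\int_{\Theta\times T}|\langle\eta\,\partial^m\mu_\lambda,f\circ F_\theta\rangle|^2\,\mathrm d\lambda.$$
Integrate in $\theta$ using Lemma A.4, and take expectations using Lemma A.3 with $s=\beta+d/2$:
$$\mathbb E\sup_\tau|I(f)-Q_X(f)|^2\le C\|f\|_{B^\beta}^2\sum_{|m|\le m_0}\int_{\Theta\times T}\mathbb E\|\eta\,\partial^m\mu_\lambda\|^2_{-\beta-d/2}\,\mathrm d\lambda\le Ch^{2\beta+d}\|f\|_{B^\beta}^2.\qquad∎$$

## Appendix B. Proofs for Section 4

Throughout, $\|f\|_{B^\beta}=1$ and $0<\beta<\alpha$. Let $\eta_D$ be a smooth function with values in $[0,1]$ that equals one on $D$ and is supported in the interior of $D'$.

**Lemma B.1.** *There is a random $g\in W_2^\alpha(M)$ such that $g|_X=f|_X$ almost surely and*
$$\mathbb E\big[\|f-g\|_0^2+h^{2\alpha}\|g\|_\alpha^2\big]\le Ch^{2\beta}.$$

*Proof.* Let $f_0=\Pi_{1/h}f$, and let $f_j=(\Pi_{2^j/h}-\Pi_{2^{j-1}/h})f$ for $j\ge1$. Then $\|f_0\|_\alpha\le Ch^{\beta-\alpha}$ and $\|f_j\|_0\le C2^{-j\beta}h^\beta$ for $j\ge1$. In particular, $\sum_jf_j=f$ almost everywhere.

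Put $k=\lceil\alpha\rceil$ and $\|v\|_{(k)}^2=\sum_{n=0}^kh^{2n}\|\nabla^nv\|_0^2$. Then $\|v\|_0+h^\alpha\|v\|_\alpha\le C\|v\|_{(k)}$ and $\|f_j\|_{(k)}\le C2^{jk}\|f_j\|_0$.

Fix $j\ge1$, and call $x_i$ *bad* if $\Gamma_i>2^{2jk}$. Choose a smooth $\vartheta$ with values in $[0,1]$ that equals one at the bad points, is supported within distance $h$ of them, and satisfies $|\nabla^n\vartheta|\le Ch^{-n}$. The function
$$g_j=\vartheta f_j+\sum_i(1-\vartheta(x_i))f_j(x_i)\,\ell_i$$
agrees with $f_j$ on $X$.

By (A.15) and Markov's inequality, a given location is within $h$ of a bad point with probability at most $C2^{-2jk}$. Hence $\mathbb E\|\vartheta f_j\|_{(k)}^2\le C\|f_j\|_0^2$.

At any point of $B(x_i,h)$, at most $n_i$ terms of the sum are non-zero. With $\varepsilon=\beta/(2k)$, (A.16) therefore gives
$$\|g_j-\vartheta f_j\|_{(k)}^2\le Ch^d\sum_{x_i\text{ not bad}}n_i\Gamma_i^2f_j(x_i)^2\le C2^{j\beta}h^d\sum_in_i\Gamma_i^{2-\varepsilon}f_j(x_i)^2.$$
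By (A.15), the expectation of the right side is at most $C2^{j\beta}\|f_j\|_0^2$. Thus $(\mathbb E\|g_j\|_{(k)}^2)^{1/2}\le C2^{-j\beta/2}h^\beta$, and $g=f_0+\sum_{j\ge1}g_j$ has the required properties. ∎

**Proof of Proposition 4.1.** Let $g$ be as in Lemma B.1 and write $s=s_{f,X}$. The minimum-norm property gives $\|s\|_\alpha\le C\|g\|_\alpha$ for every $\tau$. With (2.1), this proves the upper bound.

For the lower bound, define $\Lambda$ by $a\Lambda^{-\beta}=2yh^\beta$. The restriction on $y$ ensures that $\Lambda\ge1$. Let $\psi=(f-\Pi_\Lambda f)/E_f(\Lambda)$, so that $\|\psi\|_0=1$ and $\|\psi\|_{-\alpha}\le\Lambda^{-\alpha}$. Since $g-s\in H_X$, (A.8) gives
$$2yh^\beta\le\langle f,\psi\rangle=\langle f-g,\eta_D\psi\rangle+\langle g-s,\eta_D\psi\rangle+\langle\eta_Ds,\psi\rangle\le W+C\Lambda^{-\alpha}\|s\|_\alpha,$$
where
$$W=\|f-g\|_0+Ch^\alpha\|R^{\alpha+1}\psi\|_{L^2(\Omega)}\|g\|_\alpha.$$
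The variable $W$ does not depend on $\tau$. Because $\psi$ is deterministic, Lemmas A.1 and B.1 give $\mathbb EW\le Ch^\beta$. With probability at least $1-C/y$ we therefore have $W\le yh^\beta$. On this event $\|s\|_\alpha\ge c\Lambda^\alpha yh^\beta\ge cy^{1-\alpha/\beta}h^{\beta-\alpha}$ for all $\tau$. ∎

**Proof of Proposition 4.2'.** We show that the error is correlated with a sum of independent variables.

Let $\Lambda=J/h$, where $J\ge1$ is a large constant. Until $J$ is fixed in Step 3, other constants do not depend on it. Since $f\in S_a^\beta$, the function $(\Pi_{C\Lambda}-\Pi_\Lambda)f$ has $L^2$-norm at least $a\Lambda^{-\beta}/2$ for a suitable $C$. Let $\psi_0$ be this function normalised in $L^2$, and set $\psi=\eta_D\psi_0/w$. Then
$$I(f\psi)\ge c\Lambda^{-\beta},\qquad\|\psi\|_s\le C_s\Lambda^s\quad\text{for all }s\in\mathbb R.\tag{B.1}$$
The norm bounds persist under cut-offs and changes of coordinates. With $G=\sum_j\psi(x_j)$,
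$$\mathbb E\big[(I(f)-Q_X(f))G\big]=I(f)\,\mathbb EG-\mathbb EQ_X(f\psi)-\mathbb E\sum_{i\ne j}\omega_if(x_i)\psi(x_j).\tag{B.2}$$
Put $k=\lceil\alpha\rceil+d+2$. The first term on the right is $O(N\|\psi\|_{-k})=O(h^\alpha)$.

For a given chart, let $W_i=N\max_{|m|\le k}\sup_\theta|\partial^m\omega_i(\theta)|$ if $x_i\in D_h$, and $W_i=0$ otherwise. Averaging (A.17) over $z$ gives, for $q\ge1$,
$$\sum_iW_i^q\le Ch^{-d}\int_{D'}Y(z)^q\Gamma(z,h)^q\,\mathrm dz.$$
By (A.15), Hölder's inequality and exchangeability,
$$\mathbb EW_i^q\le C\quad\text{for }1\le q<2.\tag{B.3}$$
Since $B^\beta$ embeds in some $L^r$ with $r>2$, it follows that $\mathbb E[W_i|f(x_i)|]\le C$. In particular, all expectations in (B.2) exist.

*Step 1: the diagonal term.* We claim that
$$|I(g)-\mathbb EQ_X(g)|\le Ch^\alpha\|g\|_{L^1}\quad\text{for }g\text{ supported in }D.\tag{B.4}$$
We may assume that $g$ is supported in $U_1$. Let $\pi$ be a smooth probability density with small support, and write $\mu_b$ for $\mu_\lambda$ with $\theta=(0,b)$. By (A.1), (A.2) and (A.4), the bias equals
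$$\mathbb E\int\pi(b)\langle\eta\mu_b,g(\cdot+b)\rangle\,\mathrm db.$$
Fourier inversion in $b$ gives $\pi(b)\eta\mu_b=\int e^{-i\kappa\cdot b}\nu_\kappa\,\mathrm d\kappa$ for measures $\nu_\kappa$ supported in $U_2$. Integration by parts and Lemma A.3 yield $\mathbb E\|\nu_\kappa\|_{-\alpha}\le C_nh^\alpha(1+|\kappa|)^{-n}$ for every $n$. Also
$$\Big|\int e^{-i\kappa\cdot b}\langle\nu_\kappa,g(\cdot+b)\rangle\,\mathrm db\Big|=|\hat g(\kappa)\hat\nu_\kappa(-\kappa)|\le C(1+|\kappa|)^\alpha\|g\|_{L^1}\|\nu_\kappa\|_{-\alpha}.$$
Integration in $\kappa$ proves (B.4). Hence $\mathbb EQ_X(f\psi)=I(f\psi)+O(h^\alpha)$.

*Step 2: the off-diagonal term.* This term is bilinear in $f$ and $\psi$. Using fixed, sufficiently fine partitions of unity, we may assume that $\psi$ is supported in $U_1$ for some chart and that $f$ either vanishes on $U_4$ or is supported in $U_1$. Now let $\pi$ be a smooth probability density supported in the interior of $\Theta$. By (A.1), the term equals $\mathbb E\sum_{i\ne j}O_{ij}$, where
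$$O_{ij}=\int\pi(\theta)\omega_i(\theta)f(\phi_\theta x_i)\psi(\phi_\theta x_j)\,\mathrm d\theta.$$

If $f$ vanishes on $U_4$, then $f\circ\phi_\theta=f$. The integral in $b$ pairs $\psi$ with a smooth function, so $|O_{ij}|\le CN^{-1}W_i|f(x_i)|\,\|\psi\|_{-k}$. The total contribution is $O(N\Lambda^{-k})=O(h^\alpha)$.

Suppose instead that $f$ is supported in $U_1$. Only $x_i,x_j\in U_2$ contribute. Put $z=x_j-x_i$ and $H_\Sigma(y)=(\pi\omega_i)(\Sigma,y-e^\Sigma x_i)f(y)$. Substituting $y=F_\theta x_i$ for $b$ gives
$$O_{ij}=(2\pi)^{-d}\int\hat\psi(\xi)\int\hat H_\Sigma(-\xi)\,e^{i\xi\cdot e^\Sigma z}\,\mathrm d\Sigma\,\mathrm d\xi,$$
where the prefactor is the usual Fourier constant. For $|m|\le d+1$ we have $\|\partial_\Sigma^mH_\Sigma\|_{B^\beta}\le CW_i/N$.

At $\Sigma=0$ the gradient of the phase is the trace-free part of $\xi z^{\mathsf T}$. Its squared Frobenius norm is
$$|\xi|^2|z|^2-(\xi\cdot z)^2/d\ge|\xi|^2|z|^2/2.$$
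If $\Theta$ is small, the gradient thus has size $\asymp|\xi||z|$ throughout, and higher derivatives are $O(|\xi||z|)$. Integrating by parts $d+1$ times bounds the inner integral by
$$C(1+|\xi||z|)^{-d-1}\sum_{|m|\le d+1}\int|\partial_\Sigma^m\hat H_\Sigma(-\xi)|\,\mathrm d\Sigma.$$

Consider the shell $1+|\xi|\asymp2^l$. There the $L^2$-norm of $\partial_\Sigma^m\hat H_\Sigma$ is at most $C2^{-l\beta}W_i/N$. By (B.1), that of $\hat\psi$ is at most $C_n\min\{2^l/\Lambda,\Lambda/2^l\}^n$ for every $n$. Moreover, $(1+|\xi||z|)^{-1}\le C\max\{1,\Lambda/2^l\}(1+\Lambda|z|)^{-1}$. The Cauchy–Schwarz inequality and summation over $l\ge0$ give
$$|O_{ij}|\le CN^{-1}W_i\,\Lambda^{-\beta}\big(1+\Lambda\operatorname{dist}(x_i,x_j)\big)^{-d-1}.$$

Given $x_i$, the sum $S_i=\sum_{j\ne i}(1+\Lambda\operatorname{dist}(x_i,x_j))^{-d-1}$ consists of independent variables in $[0,1]$ with total mean at most $CN\Lambda^{-d}\le CJ^{-d}$. Hence $\mathbb ES_i^3\le CJ^{-d}$. Hölder's inequality and (B.3) with $q=3/2$ show that
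$$\mathbb E\sum_{i\ne j}|O_{ij}|\le C\Lambda^{-\beta}J^{-d/3}.$$

*Step 3: conclusion.* By (B.1), (B.2) and the two steps above,
$$\big|\mathbb E[(I(f)-Q_X(f))G]\big|\ge(c-CJ^{-d/3})\Lambda^{-\beta}-Ch^\alpha.$$
Fix $J$ so large that the bracket is positive. Since $\alpha>\beta$, the right side is at least $cN^{-\beta/d}$ for $N\ge N_0$.

By (B.1) and the Gagliardo–Nirenberg inequality, $\|\psi\|_{L^\infty}^2\le C\Lambda^d\le CN$. The summands of $G$ are independent and $\mathbb EG=O(1)$, so $\mathbb EG^4\le CN^2$.

Set $e=N^{\beta/d+1/2}|I(f)-Q_X(f)|$ and $G'=N^{-1/2}|G|$. Theorem 3.3 gives $\mathbb Ee^2\le C$. For every $\varepsilon>0$,
$$c\le\mathbb E[eG']\le\varepsilon\,\mathbb EG'+(\mathbb Ee^2)^{1/2}(\mathbb EG'^4)^{1/4}\,\mathbb P[e>\varepsilon]^{1/4}\le C\varepsilon+C\,\mathbb P[e>\varepsilon]^{1/4}.$$
A sufficiently small $\varepsilon$ proves the claim. ∎

## References

Armstrong, S. N. and Smart, C. K. (2016). Quantitative stochastic homogenization of convex integral functionals. *Ann. Sci. Éc. Norm. Supér.*, 49.

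Bakhvalov, N. S. (1959). On the approximate calculation of multiple integrals. English translation in *J. Complexity*, 31 (2015).

Bandoni, E., Robert, C., and Stoehr, J. (2026). Rate-optimal randomised kernel quadrature. arXiv:2605.18134.

Briol, F.-X., Oates, C. J., Girolami, M., Osborne, M. A., and Sejdinovic, D. (2019). Probabilistic integration: A role in statistical computation? *Statist. Sci.*, 34.

Dupont, T. and Scott, R. (1980). Polynomial approximation of functions in Sobolev spaces. *Math. Comp.*, 34.

Ehler, M., Gräf, M., and Oates, C. J. (2019). Optimal Monte Carlo integration on closed manifolds. *Stat. Comput.*, 29.

Haber, S. (1969). Stochastic quadrature formulas. *Math. Comp.*, 23.

Hangelbroek, T., Narcowich, F. J., and Ward, J. D. (2010). Kernel approximation on manifolds I: Bounding the Lebesgue constant. *SIAM J. Math. Anal.*, 42.

Hörmander, L. (1985). *The Analysis of Linear Partial Differential Operators III*. Springer.

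Kanagawa, M., Sriperumbudur, B. K., and Fukumizu, K. (2020). Convergence analysis of deterministic kernel-based quadrature rules in misspecified settings. *Found. Comput. Math.*, 20.

Karvonen, T. and Bachoc, F. (2025). Scale estimation and rate-unbiasedness for Gaussian processes under smoothness misspecification. arXiv:2110.02810v3.

Karvonen, T., Wynne, G., Tronarp, F., Oates, C. J., and Särkkä, S. (2020). Maximum likelihood estimation and uncertainty quantification for Gaussian process approximation of deterministic functions. *SIAM/ASA J. Uncertain. Quantif.*, 8.

Kendall, D. G. (1948). On the number of lattice points inside a random oval. *Quart. J. Math.*, 19.

Krieg, D. and Novak, E. (2017). A universal algorithm for multivariate integration. *Found. Comput. Math.*, 17.

Krieg, D. and Sonnleitner, M. (2024). Random points are optimal for the approximation of Sobolev functions. *IMA J. Numer. Anal.*, 44.

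Larkin, F. M. (1972). Gaussian measure in Hilbert space and applications in numerical analysis. *Rocky Mountain J. Math.*, 2.

Leluc, R., Portier, F., Segers, J., and Zhuman, A. (2025). Speeding up Monte Carlo integration: Control neighbors for optimal convergence. *Bernoulli*, 31.

Mahsereci, M. and Karvonen, T. (2026). Bayesian quadrature. arXiv:2602.16218.

Migliorati, G. and Nobile, F. (2022). Stable high-order randomized cubature formulae in arbitrary dimension. *J. Approx. Theory*, 275.

Naslidnyk, M., Kanagawa, M., Karvonen, T., and Mahsereci, M. (2025). Comparing scale parameter estimators for Gaussian process interpolation with the Brownian motion prior: Leave-one-out cross validation and maximum likelihood. *SIAM/ASA J. Uncertain. Quantif.*, 13.

Novak, E. (1988). *Deterministic and Stochastic Error Bounds in Numerical Analysis*. Springer.

Oates, C. J., Girolami, M., and Chopin, N. (2017). Control functionals for Monte Carlo integration. *J. R. Stat. Soc. B*, 79.

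O'Hagan, A. (1991). Bayes–Hermite quadrature. *J. Statist. Plann. Inference*, 29.

Rasmussen, C. E. and Ghahramani, Z. (2003). Bayesian Monte Carlo. *Advances in Neural Information Processing Systems*, 15.

Seeley, R. T. (1967). Complex powers of an elliptic operator. *Proc. Sympos. Pure Math.*, 10.

Sorokin, A. G., Guo, Y., and Lim, L.-H. (2026). Optimal Monte Carlo integration on matrix manifolds. arXiv:2610.16965.

Stein, E. M. (1993). *Harmonic Analysis*. Princeton University Press.

Szabó, B., van der Vaart, A. W., and van Zanten, J. H. (2015). Frequentist coverage of adaptive nonparametric Bayesian credible sets. *Ann. Statist.*, 43.

Ullrich, M. (2017). A Monte Carlo method for integration of multivariate smooth functions. *SIAM J. Numer. Anal.*, 55.

van der Vaart, A. W. and van Zanten, J. H. (2011). Information rates of nonparametric Gaussian process methods. *J. Mach. Learn. Res.*, 12.

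Wang, W. (2021). On the inference of applying Gaussian process modeling to a deterministic function. *Electron. J. Stat.*, 15.

Zhu, H. and Li, C. (2026). Scalable Bayesian quadrature via operator-adapted features. arXiv:2610.38212.
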